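\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GammaL}{\mathrm{\Gamma L}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Rad}{\mathbf{R}}

\title{On finite groups with bounded tensor multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite groups $G$ in which every multiplicity in a tensor product of two irreducible representations is at most $m$. We prove that $G/\Fit(G)$ has a normal subgroup of $m$-bounded index which is the direct product of a solvable group of absolutely bounded derived length and $m$-boundedly many groups $\PSL_2(q)$. If $|G|$ is odd, this subgroup can be taken abelian. We also characterize the groups with trivial solvable radical in which the multiplicities in tensor squares are bounded.
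\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$, we write $\Irr(G)$ for its set of irreducible complex characters, $[\ ,\ ]$ for the inner product of characters, $b(G)$ for the largest irreducible degree and $k(G)$ for the number of conjugacy classes. The Fitting subgroup, the Frattini subgroup and the solvable radical are denoted by $\Fit(G)$, $\Phi(G)$ and $\Rad(G)$. A quantity is \emph{$m$-bounded} if it is bounded above by a function of $m$ alone. Set
$$\kappa(G)=\max_{\chi,\psi,\theta\in\Irr(G)}[\chi\psi,\theta],\qquad \sigma(G)=\max_{\chi,\theta\in\Irr(G)}[\chi^2,\theta],$$
so that $\sigma(G)\leqslant\kappa(G)$.

Wigner \cite{Wigner} called $G$ simply reducible if $\kappa(G)=1$ and every element is real. Strunkov \cite[Problem 11.94]{Kourovka} asked for a description of these groups, and in particular whether they are solvable. Completing work of Kazarin and Yanishevskii \cite{KY}, Kazarin and Chankov \cite{KC} proved that every finite group with $\sigma(G)=1$ is solvable. For recent work on multiplicity-free products, see \cite{GPPRV,MF}.

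Less is known when multiplicities are allowed. Polyakov \cite{Polyakov} studied the groups with $\sigma(G)\leqslant m$, under the name $\mathrm{SM}_m$-groups, and treated the almost simple ones for $m=2$. Pak, Panova and Yeliussizov \cite{PPY} estimated $\kappa(G)$ in terms of $|G|$ and $k(G)$. To our knowledge, the problem of describing the groups with $\kappa(G)\leqslant m$ has remained open for general $m$, even modulo the Fitting subgroup. Our main theorem gives such a description.

\begin{theorem}\label{main}
There is an absolute constant $\ell$ with the following property. If $G$ is a finite group with $\kappa(G)\leqslant m$, then $G/\Fit(G)$ has a normal subgroup of $m$-bounded index of the form
$$D\times \PSL_2(q_1)\times\cdots\times\PSL_2(q_t),$$
where $t\geqslant 0$ is $m$-bounded and $D$ is solvable of derived length at most $\ell$. If $|G|$ is odd, then $G/\Fit(G)$ has an abelian normal subgroup of $m$-bounded index.
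\end{theorem}

The theorem rests on two results about primitive groups. The first needs only the hypothesis on tensor squares, and so applies to all $\mathrm{SM}_m$-groups.

\begin{theorem}\label{semisimple}
Let $G$ be a finite group with $\Rad(G)=1$. If $\sigma(G)\leqslant m$, then $\soc(G)$ has $m$-bounded index in $G$ and is a direct product of $m$-boundedly many simple groups, each of $m$-bounded order or isomorphic to some $\PSL_2(q)$. Conversely, if $G$ has this structure, then $\kappa(G)$ is bounded in terms of the bounds involved.
\end{theorem}

The second shows that, for large $q$, the groups $\PSL_2(q)$ do not occur in the affine case.

\begin{theorem}\label{affine}
Let $G$ be a finite primitive permutation group with abelian socle and point stabilizer $H$. If $\kappa(G)\leqslant m$, then $H$ has an abelian normal subgroup of $m$-bounded index.
\end{theorem}

We record two consequences of Theorem \ref{main}.

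\begin{cor}\label{height}
Let $G$ be a finite group with $\kappa(G)\leqslant m$.
\begin{enumerate}
\item The number of non-abelian composition factors of $G$ and the derived length of $\Rad(G)/\Fit(G)$ are $m$-bounded.
\item If $G$ is solvable, then it has a normal subgroup of $m$-bounded index and Fitting height at most $\ell+1$.
\end{enumerate}
\end{cor}

A bound as in (2) can also be obtained by combining Lemma \ref{orbits} below with the large orbit theorem of Moret\'o and Wolf \cite{MW}. That route gives no control of derived lengths.

The next statement shows that neither $|D|$ nor the $q_i$ can be bounded in Theorem \ref{main}, and that $\ell\geqslant 2$.

\begin{prop}\label{examples}
We have $\kappa(\PSL_2(q))\leqslant 20$ for all $q\geqslant4$, and $\kappa(S_4^n)=1$ for all $n$. If $T$ is the subgroup of order $q+1$ of $\mathbb F_{q^2}^*$, then $\kappa(\mathbb F_{q^2}\rtimes T)\leqslant 2$.
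\end{prop}

It is also necessary to factor out $\Fit(G)$. Let $\mathbb D$ be the quaternion division algebra over $\mathbb Q_p$. By Prasad's theorem on trilinear forms \cite{Prasad}, all finite continuous quotients of $\mathbb D^*/\mathbb Q_p^*$ have $\kappa=1$, and these quotients have unbounded derived length.

We do not determine the structure of $\Fit(G)$, nor the best value of $\ell$. The proof shows that $\ell$ can be taken to be the larger of $3$ and the largest derived length of a group $H$ occurring in Theorem \ref{affine} for $m=1$.

\begin{problem}
Does Theorem \ref{main} hold with $\ell=2$? Does it hold under the weaker hypothesis $\sigma(G)\leqslant m$?
\end{problem}

The article is organized as follows. In Section \ref{general} we collect general properties of $\kappa$ and $\sigma$ and translate a bound on $\kappa$ into conditions on orbits. Studying $G/\Phi(G)$ through an orbit condition on its primitive quotients is a familiar device; see for instance \cite{GM}. In Section \ref{nonabelian} we prove a lemma on systems of blocks and deduce Theorem \ref{semisimple}. Section \ref{primitive} contains the proof of Theorem \ref{affine}. In Section \ref{fitting} we prove Theorem \ref{main}, Corollary \ref{height} and Proposition \ref{examples}. The results we quote depend on the classification of the finite simple groups.

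\section{General properties of tensor multiplicities}\label{general}

From now on all groups are finite and act on the right. Inside proofs, ``bounded'' means $m$-bounded, and $c$ denotes a positive $m$-bounded quantity which may change from one occurrence to the next. Logarithms are to base $2$. We use the Isaacs--Passman theorem \cite[Theorem 12.23]{Isaacs} in the following form: a group $G$ has an abelian normal subgroup whose index is bounded in terms of $b(G)$.

Item (4) below is the standard counting inequality of the subject; compare \cite{KY,Polyakov,PPY}.

\begin{lemma}\label{basic}
Let $\mu$ be either $\kappa$ or $\sigma$.
\begin{enumerate}
\item If $N\unlhd G$, then $\mu(G/N)\leqslant\mu(G)$.
\item $\mu(A\times B)=\mu(A)\mu(B)$.
\item If $U\leqslant G$, then $\mu(U)\leqslant|G:U|\,\mu(G)$ and $\kappa(G)\leqslant|G:U|^2\kappa(U)$.
\item $|G|\leqslant\sigma(G)^2k(G)^3$.
\end{enumerate}
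\end{lemma}

\begin{proof}
Items (1) and (2) are clear. For (3), let $\chi,\psi,\theta\in\Irr(G)$ lie over $\alpha,\beta,\gamma\in\Irr(U)$, respectively. Each of $\gamma^G$, $\chi_U$ and $\psi_U$ is a sum of at most $|G:U|$ irreducible characters. Now use $[\alpha\beta,\gamma]\leqslant[\chi\psi,\gamma^G]$, taking $\chi=\psi$ when $\alpha=\beta$, and $[\chi\psi,\theta]\leqslant[\chi_U\psi_U,\gamma]$. For (4), square a character of largest degree to get
$$|G|/k(G)\leqslant b(G)^2\leqslant\sigma(G)\sum_{\theta\in\Irr(G)}\theta(1)\leqslant\sigma(G)\sqrt{k(G)|G|}.\qedhere$$
\end{proof}

Since $k(A_n)\leqslant 2^n$, item (4) shows that $n$ is bounded in terms of $\sigma(A_n)$.

Let $H$ act on a finite abelian group $V$, written additively, and let $V^\vee$ be the dual group. We put $\kappa(V,H)=\kappa(V^\vee\rtimes H)$, and we write $H_v$ and $vH$ for the stabilizer and the orbit of $v\in V$.

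\begin{lemma}\label{orbits}
Suppose that $\kappa(V,H)\leqslant m$.
\begin{enumerate}
\item If $v\in V$, $\psi\in\Irr(H)$ and $\alpha\in\Irr(H_v)$, then $[\psi_{H_v},\alpha]\leqslant m$. In particular $b(H)\leqslant m|H_v|$.
\item If $O_1,O_2,O_3$ are orbits of $H$ on $V$, then $H$ has at most $m$ orbits on $\{(x,y)\in O_1\times O_2: x+y\in O_3\}$.
\item If $U\leqslant H$ and $W\leqslant V$ is $U$-invariant, then $\kappa(W,U/C_U(W))\leqslant m|H:U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $v$ as a linear character of $V^\vee H_v$ which is trivial on $H_v$. The characters $\chi_{v,\alpha}$ of $V^\vee\rtimes H$ induced from $v\alpha$, for $\alpha\in\Irr(H_v)$, are irreducible and distinct. We have $\psi\chi_{v,1}=\sum_\alpha[\psi_{H_v},\alpha]\chi_{v,\alpha}$, which gives (1).

The character $\chi_{v,1}$ is afforded by a module $\mathbb C[O]$ with basis $O=vH$, where $H$ permutes the basis and $V^\vee$ acts on the basis vector $x$ through the character $x$. Homomorphisms $\mathbb C[O_1]\otimes\mathbb C[O_2]\to\mathbb C[O_3]$ therefore correspond to $H$-invariant functions on the set in (2). This proves (2). Item (3) follows from Lemma \ref{basic}, since $W^\vee\rtimes U/C_U(W)$ is a quotient of $V^\vee\rtimes U$.
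\end{proof}

\begin{lemma}\label{scalars}
Let $V$ be a vector space over a finite field $F$, and let $H\leqslant\GammaL_F(V)$ with $\kappa(V,H)\leqslant m$. Let $F_0$ be a subfield of $F$, on which $H$ induces $f_0$ automorphisms. Let $0\neq v\in V$ and $\Gamma\leqslant F_0^*$, and assume that for each $t\in\Gamma$ some $F$-linear element of $H$ maps $v$ to $tv$. Then $|\Gamma|^2\leqslant 2mf_0|F_0|$.
\end{lemma}

\begin{proof}
The pairs $(v,tv)$, for $t\in\Gamma$, lie in $vH\times vH$. They meet at least $|\Gamma|/f_0$ orbits of $H$. Their sums lie in $F_0v$, which meets at most $1+|F_0^*:\Gamma|\leqslant 2|F_0|/|\Gamma|$ orbits. Apply Lemma \ref{orbits}(2).
\end{proof}

The last lemma of this section will allow us to treat all primitive quotients at once. Given normal subgroups $D_i$ $(i\in I)$ and $U$ of $G$, we call $J\subseteq I$ \emph{$U$-independent} if the natural map $U\to\prod_{i\in J}UD_i/D_i$ is onto.

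\begin{lemma}\label{independent}
Let $D_i$ $(i\in I)$ be normal subgroups of $G$ of index at most $a$, and let $\varphi:\mathbb N\to\mathbb N$ be a function. Suppose that a set $I(U)\subseteq I$ is attached to each $U\unlhd G$, in such a way that
\begin{enumerate}
\item $I(U_1)\subseteq I(U)$ whenever $U_1\leqslant U$;
\item $U\not\leqslant D_i$ for all $i\in I(U)$;
\item every $U$-independent subset of $I(U)$ has size at most $\varphi(|G:U|)$.
\end{enumerate}
Then $I(U)=\emptyset$ for some $U\unlhd G$ whose index is bounded in terms of $a$ and $\varphi$.
\end{lemma}

\begin{proof}
Given $U$, choose a maximal $U$-independent subset $J$ of $I(U)$ and put $U_1=U\cap\bigcap_{j\in J}D_j$. Then $|U:U_1|\leqslant a^{\varphi(|G:U|)}$. For every $i\in I(U)$ we have $U_1D_i<UD_i$. This follows from (2) if $i\in J$, and from the maximality of $J$ otherwise. Starting with $U=G$ and repeating this step $a$ times, we reach the required subgroup.
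\end{proof}

\section{Blocks and non-abelian chief factors}\label{nonabelian}

The following lemma will bound both the number of simple factors of a minimal normal subgroup and the number of blocks of an imprimitive module. We use a theorem of Seress \cite{Seress}: a primitive group of degree $n>32$ which does not contain $A_n$ has a regular orbit on the set of subsets.

\begin{lemma}\label{blocks}
Let $H$ be a group with $\sigma(H)\leqslant m$ acting transitively on sets $\Lambda$ and $\Omega$, and let $\pi:\Lambda\to\Omega$ be an $H$-map. Let $x\mapsto u_x$ be an $H$-map from $\Lambda$ to a $\mathbb CH$-module, whose image spans a space of dimension at least $|\Omega|$. Then either $|\Omega|$ is $m$-bounded, or there are $Y\subseteq\Lambda$ and $x_0,\ldots,x_m\in Y$ such that
\begin{enumerate}
\item $\pi$ is injective on $Y$;
\item the setwise stabilizer of $\pi(Y)$ in $H$ fixes each $\pi(x_i)$;
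\item $u_{x_0},\ldots,u_{x_m}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that there is no such $Y$. For $B\subseteq\Omega$, let $M(B)$ be the span of the $u_x$ with $\pi(x)\in B$. If $B$ is a block, then $M(\Omega)$ is the sum of $|\Omega|/|B|$ translates of $M(B)$, so $\dim M(B)\geqslant|B|$. Take an unrefinable chain of blocks $\Omega=B_0\supset B_1\supset\cdots\supset B_k$ with $|B_k|=1$, and let $H_j$ be the stabilizer of $B_j$.

We first show that $k\leqslant 2m$. Otherwise $|B_{m+1}|\geqslant2^m>m$. For $0\leqslant j\leqslant m$, the set $B_j\setminus B_{j+1}$ contains a translate of $B_{j+1}$, so $\dim M(B_j\setminus B_{j+1})>m$. We can thus choose $x_0,\ldots,x_m$ successively so that $\pi(x_j)\in B_j\setminus B_{j+1}$ and (3) holds. Form $Y$ by adding two elements lying over distinct points of $B_{m+1}$. For $1\leqslant j\leqslant m+1$, the block $B_j$ is the only one among its translates to contain more than one point of $\pi(Y)$. Hence the stabilizer of $\pi(Y)$ preserves each of these blocks, and (2) holds. This is a contradiction.

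It now suffices to bound $n=|H_j:H_{j+1}|$ in terms of $m$ and $|H:H_j|$. The group $H_j$ acts primitively on the set $\Sigma$ of the $n$ translates of $B_{j+1}$ inside $B_j$. If the induced group contains $A_n$, then $\sigma(A_n)\leqslant2m|H:H_j|$ and we are done. So by Seress' theorem we may assume that some $\Delta\subseteq\Sigma$ has trivial stabilizer in the induced group. Replacing $\Delta$ by its complement if needed, we have $|\Delta|\geqslant n/2$.

Choose $y_1,\ldots,y_l\in\Lambda$, with $l$ maximal, lying over distinct members of $\Delta$ and with $u_{y_1},\ldots,u_{y_l}$ independent. Complete them to a set $Y$ with one element over each member of $\Delta$. The stabilizer of $\pi(Y)$ lies in $H_j$ and preserves $\Delta$, so it fixes $\pi(Y)$ pointwise. Therefore $l\leqslant m$.

Let $\Delta'$ be the set of the $|\Delta|-l$ members of $\Delta$ not used by the $y_i$. By maximality, $\sum_{B\in\Delta'}M(B)$ has dimension at most $l$. As $\dim M(B_j)\geqslant n$, there are $n$ elements of $\Lambda$ over $B_j$ whose vectors are independent. Averaging over $H_j$, we find a translate of these of which at least $|\Delta'|$ lie over members of $\Delta'$. Thus $|\Delta'|\leqslant l$, and $n\leqslant2|\Delta|\leqslant4m$.
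\end{proof}

We can now prove Theorem \ref{semisimple}.

\begin{proof}[Proof of Theorem \ref{semisimple}]
Suppose first that $G$ is almost simple with socle $S$. Sporadic groups and the Tits group need no argument. If $S=A_n$, then $\sigma(S)\leqslant4m$ and $n$ is bounded. Let $S$ be of Lie type, coming from an algebraic group of rank $r$ and dimension $d$, with field parameter $q$. For the Suzuki and Ree groups, $q^2$ is the order of the field. Then $|S|\geqslant\varepsilon q^d/(r+1)$ for an absolute constant $\varepsilon>0$, and $k(G)\leqslant100q^r$ by \cite[Corollary 1.2]{FG}. Lemma \ref{basic}(4) gives
$$|G:S|\,q^{d-3r}\leqslant c(r+1).$$
If $r\geqslant2$, then $d-3r\geqslant r^2-r\geqslant r$, so $q$, $r$ and $|G|$ are bounded. If $r=1$, then $S=\PSL_2(q)$, $d=3$, and $|G:S|$ is bounded.

Suppose next that $G$ has a unique minimal normal subgroup $N=\prod_{i\in\Omega}S_i$, with $S_i\cong S$ simple. Thus $G\leqslant\Aut(S)\wr\Sym(\Omega)$. We claim that $|\Omega|$ is bounded. If not, apply Lemma \ref{blocks} with $\Lambda=\Omega$ and the permutation module. We obtain $J\subseteq\Omega$ whose stabilizer $T$ fixes $m+1$ points $i_0,\ldots,i_m$ of $J$.

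By \cite[Lemma 4.1]{HSTV}, there is a rational-valued character $\theta$ of $\Aut(S)$ whose restriction to $S$ is irreducible and nontrivial. Let $\xi$ be the character of $T$ on the tensor product of copies, indexed by $J$, of a module affording $\theta$. It is rational-valued, and $\xi_N$ is irreducible with inertia group $T$. So $\chi=\xi^G$ is irreducible.

Let $\rho_j$ be the character of $N_G(S_{i_j})$ obtained by pulling back the nonzero character $\theta^2-1$. The characters $\rho_j$ are $G$-conjugate. Since $T$ fixes each $i_j$, we have $\xi^2=\eta^2\prod_{j=0}^m(1+\rho_j)_T$ for a real character $\eta$. Hence $\xi^2$ contains $\sum_j(\rho_j)_T$. Now $\chi^2$ contains $(\xi^2)^G$, and $((\rho_j)_T)^G$ contains $\rho_j^G=\rho_0^G$. So $\chi^2$ contains $(m+1)\rho_0^G$, a contradiction. This proves the claim.

By Lemma \ref{basic}, the almost simple group $N_G(S_i)/C_G(S_i)$ has bounded $\sigma$. By the first paragraph, $S$ has the required form and $|G:N|$ is bounded.

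In general, let $N_i$ $(i\in I)$ be the minimal normal subgroups of $G$, and put $C_i=C_G(N_i)$ and $D_i=N_iC_i$. The previous case applies to $G/C_i$, so $|G:D_i|$ is bounded. For $U\unlhd G$ put $I(U)=\{i:U\not\leqslant D_i\}$. If $i\in I(U)$, then $[U,N_i]\neq1$ and so $N_i\leqslant U$. Also $N_i\leqslant C_j$ for $j\neq i$. Hence, if $J\subseteq I(U)$ is $U$-independent, then $U$ maps onto $\prod_{i\in J}UC_i/C_i$. Each factor is non-solvable, so it has $\sigma\geqslant2$ by \cite{KC}. Therefore
$$2^{|J|}\leqslant\sigma(U)\leqslant m|G:U|.$$
By Lemma \ref{independent}, $\bigcap_iD_i=\soc(G)$ has bounded index. Then $\sigma(\soc(G))$ is bounded, and each simple factor contributes a factor at least $2$ to it. So the number of simple factors is bounded.

The converse follows from Lemma \ref{basic}(2),(3) and Proposition \ref{examples}, whose proof does not use the present theorem.
\end{proof}

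\section{Primitive affine groups}\label{primitive}

We recall the irreducible modules of $\SL_2(q)$, $q=p^a$, in characteristic $p$; see \cite[\S5.4]{KL}. They are indexed by sequences $(\gamma_i)_{i\in\mathbb Z/a}$ with $0\leqslant\gamma_i<p$. The corresponding module is the tensor product of the $i$-th Frobenius twists of the $\gamma_i$-th symmetric powers of the natural module. Let $a_0$ be the least period of the sequence, and put
$$Q=p^{a_0},\qquad s=a/a_0,\qquad d_0=\prod_{i<a_0}(\gamma_i+1),\qquad \gamma=\sum_{i<a_0}\gamma_ip^i.$$
Then $q=Q^s$, the module has dimension $d_0^s$, and its character values generate $\mathbb F_Q$. The element $\mathrm{diag}(t,t^{-1})$ multiplies a highest weight vector by $t^{\gamma(q-1)/(Q-1)}$, and these scalars form the group $(\mathbb F_Q^*)^\gamma$.

\begin{lemma}\label{eigenspace}
Let $x\in\SL_2(q)$ be non-central, acting on a nontrivial irreducible module $A$ over $\overline{\mathbb F}_p$. Let $y$ be an invertible linear map of another space $B$. Then the fixed space of $x\otimes y$ has dimension at most $\frac23\dim(A\otimes B)$. The fraction $\frac23$ can be replaced by $\frac12$, unless $p$ is odd and $x$ has trace $0$.
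\end{lemma}

\begin{proof}
By absorbing tensor factors into $B$, we may assume that $A$ is a twisted symmetric power, of dimension $d$ with $2\leqslant d\leqslant p$. By triangularizing $y$, it suffices to bound the eigenspaces of $x$ on $A$. If $\pm x$ is unipotent, then $x$ has a single Jordan block. Otherwise $x$ has eigenvalues $t^{\pm1}$ on the natural module, with $t^2$ of order $o\geqslant2$, and its eigenspaces on $A$ have dimension at most $\lceil d/o\rceil$. This is at most $2d/3$. It is at most $d/2$ unless $o=2$, that is, unless $p$ is odd and $t+t^{-1}=0$.
\end{proof}

We shall find small stabilizers by averaging. If $X$ acts on a vector space $W$, then some $w\neq0$ satisfies
\begin{equation}\label{average}
|X_w|\leqslant\sum_{g\in X,\ C_W(g)\neq0}\frac{|C_W(g)|}{|W|}.
\end{equation}
Recall also that a semilinear map $g$ which induces a field automorphism of order $r$ has $|C_W(g)|\leqslant|W|^{1/r}$.

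\begin{prop}\label{semilinear}
Let $E$ be a finite field of characteristic $p$, and let $W$ be a faithful irreducible primitive $EX$-module with $\kappa(W,X)\leqslant m$. Then $W$ is a vector space of $m$-bounded dimension over a field $F\supseteq E$ such that $X\leqslant\GammaL_F(W)$ and $|X:X\cap F^*|$ is $m$-bounded.
\end{prop}

\begin{proof}
We begin with the usual analysis of a primitive linear group. Every normal subgroup of $X$ acts homogeneously on $W$. Let $Z$ be an abelian normal subgroup of largest order; it is cyclic. Put $P=\Fit(C_X(Z))$. Then $Z(P)=Z$, and $P$ has class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and not contained in $Z$. Let $\mathcal L$ be the product of the components of $X$. Then $N=P\mathcal L$ is the generalized Fitting subgroup of $C_X(Z)$, so $C_X(N)=Z$.

The $E$-span of $N$ in $\End_E(W)$ is a simple algebra. Let $F$ be its centre. Then $X\leqslant\GammaL_F(W)$ and $X\cap F^*=Z$. Put
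$$e=\dim_FW,\qquad C=C_X(F),\qquad f=|X:C|\leqslant\log|F|.$$
The $F$-spans of $P$ and of the components are commuting central simple $F$-algebras. So each component acts homogeneously, with a faithful absolutely irreducible constituent over $F$, and the product of the dimensions of these constituents is at most $e$. By Lemma \ref{scalars},
\begin{equation}\label{sizeZ}
|Z|^2\leqslant2mf|F|.
\end{equation}
A coset of $Z$ in $C$ contains at most $e$ elements with a nonzero fixed vector.

Representatives of the cosets of $Z$ in $P$ are eigenvectors, with distinct characters, for the conjugation action of $P$ on $\End_F(W)$. So $|P:Z|\leqslant e^2$, and at most $e^{2+4\log e}$ automorphisms of $P$ centralize $Z$.

Apply Theorem \ref{semisimple} to $X/C_X(\mathcal L)$. It shows that $|X:\mathcal LC_X(\mathcal L)|$ is bounded, that the number of components is bounded, and that each component either has bounded order or is $\SL_2(q)$ or $\PSL_2(q)$ with $q>9$. In the latter case, $q\leqslant2e+1$ if $p\nmid q$, by the Landazuri--Seitz bound \cite{LS}. If $p\mid q$, then $q=Q^s\leqslant|F|^{\log e}$.

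\smallskip
\emph{Step 1: $e$ is bounded.} We have $|Z|\leqslant|F|$ and $|X:C_X(Z)|\leqslant|F|$, so the estimates above give
$$|X|\leqslant c|F|^{c(\log 2e)^2}.$$
For $g\in X$ let $\delta(g)=1-\dim_EC_W(g)/\dim_EW$. This function is subadditive and invariant under conjugation and inversion, so $\delta([g,x])\leqslant2\delta(g)$. It equals $1$ on $Z\setminus\{1\}$.

Let $g\in X\setminus Z$. If $g$ does not centralize $P$, then some commutator $[g,x]$ or $[g,x,x']$, with $x,x'\in P$, lies in $Z\setminus\{1\}$. So $\delta(g)\geqslant1/4$. Otherwise $g$ does not centralize the perfect group $\mathcal L$, and hence does not centralize $\mathcal L/Z(\mathcal L)$. Then some $y=[g,x,x']$ is a non-central element of a component $L$. Boundedly many conjugates of $y$ generate $L$. This is clear if $|L|$ is bounded, and three conjugates suffice for $\PSL_2(q)$ with $q>9$ by \cite[Lemma 3.1]{GS}. Since $C_W(L)=0$, we obtain $\delta(g)\geqslant1/c$.

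So, unless $e$ is bounded, the fixed spaces of the nontrivial elements cover at most $|X||W||F|^{-e/c}<|W|$ vectors, and $X$ has a regular orbit. Then $b(X)\leqslant m$ by Lemma \ref{orbits}(1). The Isaacs--Passman theorem and the choice of $Z$ show that $|X:Z|$ is bounded. As $W$ is irreducible, $e\leqslant|X:Z|$ is bounded in this case too.

It follows that every component has bounded order, except possibly those of type $\SL_2(q)$ or $\PSL_2(q)$ with $p\mid q$ and $q>9$. To each of these we attach the parameters $Q,s,d_0,\gamma$ of its constituent on $W$. Note that $\mathbb F_Q\subseteq F$ and $s\leqslant\log e$.

\smallskip
\emph{Step 2: components with $d_0\leqslant4$ have bounded order.} Up to a power of $p$, the number $\gamma$ is $1$, $2$, $3$ or $1+p^k$. In the last case $0<k<a_0$ and $2k\neq a_0$, by the minimality of $a_0$, so that $j=\gcd(k,a_0)\leqslant a_0/3$. Then $\gcd(1+p^k,Q-1)$ divides $p^{2j}-1$, and hence divides $p^j+1$ or $2$. In all cases $\Gamma=(\mathbb F_Q^*)^\gamma$ has index at most $3Q^{1/3}$ in $\mathbb F_Q^*$. Lemma \ref{scalars}, applied to a highest weight vector, gives
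$$(Q-1)^2\leqslant18\,m\,Q^{5/3}\log Q.$$
So $Q$ and $q=Q^s$ are bounded.

\smallskip
\emph{Step 3: components with $d_0\geqslant5$ have bounded order.} Let these be $L_1,\ldots,L_t$, with $t\geqslant1$, and suppose that $L_1$ has the largest field order $q$. Let $Q$ and $s$ be the parameters of $L_1$. Put
$$L=L_1\cdots L_t,\qquad X_1=C_X(L),\qquad X_0=LX_1,\qquad f_0=|X_0:X_0\cap C|.$$
The group $X_0$ contains $\mathcal LC_X(\mathcal L)$, so it has bounded index and $\kappa(W,X_0)$ is bounded. The group $(X_1\cap C)/Z$ acts faithfully on the product of $P$ and the remaining components, and centralizes $Z$. So it has bounded order by Steps 1 and 2.

Since $X_1$ centralizes $L_1$, it fixes the character values of the constituent of $L_1$. Hence it acts trivially on $\mathbb F_Q$, and $|F|\geqslant Q^{f_0}$. Moreover $e\geqslant5^{s}5^{t-1}\geqslant5^ts$. Therefore
$$|W|\geqslant q^{5^tf_0}\qquad\text{and}\qquad|W|\geqslant|F|^5.$$

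We estimate the sum \eqref{average} for $X_0$, starting with the elements of $X_0\cap C=L(X_1\cap C)$. Those in $Z(L)(X_1\cap C)$ contribute a bounded amount. Each of the others has a non-central coordinate in some $L_i$, so Lemma \ref{eigenspace} applies to it after extending scalars. If $t\geqslant2$, they contribute at most $cq^{3t}|W|^{-1/3}\leqslant c$, because $9t\leqslant5^t$. If $t=1$, we use that $\SL_2(q)$ has at most $q(q+1)$ elements of trace $0$. The contribution is then at most
$$c\,(q^3|W|^{-1/2}+q^2|W|^{-1/3})\leqslant cq^{1/2}.$$

If $X_0\not\leqslant C$, then $f_0\geqslant2$, and so $q^{3t}\leqslant|W|^{3/10}$. By \eqref{sizeZ}, we also have $f_0|Z|\leqslant c|F|\leqslant c|W|^{1/5}$. The elements outside $C$ thus contribute at most
$$|X_0||W|^{-1/2}\leqslant cf_0|Z|q^{3t}|W|^{-1/2}\leqslant c.$$

So some stabilizer in $X_0$ has order at most $cq^{1/2}$, and $b(X_0)\leqslant cq^{1/2}$ by Lemma \ref{orbits}(1). But $L_1\leqslant X_0$ has an irreducible character of degree $q$. Hence $q$ is bounded.

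\smallskip
\emph{Step 4: $|X:Z|$ is bounded.} All components now have bounded order, so $|C:Z|$ is bounded. It remains to bound $f$. The cyclic group $X/C$ has at most one involution. By \eqref{average} and \eqref{sizeZ}, some $w$ satisfies
$$|X_w|\leqslant e|C:Z|+|C||F|^{-1/2}+f|C||F|^{-2/3}\leqslant c\sqrt f.$$
So $b(X)\leqslant c\sqrt f$. On the other hand, the homogeneous components of $N$ on $W\otimes_E\overline E$ correspond to the $E$-embeddings of $F$ in $\overline E$, and $X/C$ permutes them semiregularly. So $X$ has an irreducible Brauer character of degree at least $f$, and $b(X)\geqslant f$. Thus $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Write $G=V^\vee\rtimes H$, where $V$ is a faithful irreducible $\mathbb F_pH$-module. Then $V$ is absolutely irreducible over $E=\End_H(V)$. Choose a decomposition $V=W_1\oplus\cdots\oplus W_n$ into $E$-subspaces permuted transitively by $H$, with $n$ maximal. The group $X$ induced on $W=W_1$ by the stabilizer of $W$ is irreducible and primitive. We show that $n$ is bounded.

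Fix $0\neq w\in W$. Let $\Lambda=wH$ and $\Omega=\{W_1,\ldots,W_n\}$, and let $\pi$ send a vector to the summand containing it. The module $V$ is a quotient of the permutation module $E\Lambda$. Comparing Brauer characters, we find an irreducible constituent $M$ of $\mathbb C\Lambda$ with $\dim M\geqslant\dim_EV\geqslant n$. Choose a nonzero $H_w$-fixed vector $u_w\in M$, and put $u_{wh}=u_wh$.

If $n$ is not bounded, Lemma \ref{blocks} provides $Y$ and $x_0,\ldots,x_m$. Let $v=\sum_{y\in Y}y$. The group $H_v$ preserves the support $\pi(Y)$ of $v$, so it fixes each summand $\pi(x_i)$. It therefore fixes each coordinate $x_i$ of $v$, and each $u_{x_i}$. Thus $\dim C_M(H_v)>m$, contrary to Lemma \ref{orbits}(1).

So $n$ is bounded, and so is $\kappa(W,X)$. By Proposition \ref{semilinear}, $X$ has a cyclic normal subgroup $Z$ of bounded index. Embed $H$ in $X\wr S_n$. Then $H\cap Z^n$ is an abelian normal subgroup of bounded index in $H$.
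\end{proof}

For large modules we can say more.

\begin{lemma}\label{large}
Let $V$ be a faithful irreducible $\mathbb F_pH$-module with $\kappa(V,H)\leqslant m$. Then either $|V|$ is $m$-bounded, or there are $v\in V$ and a metabelian subgroup $M\unlhd H$ with $H_v\leqslant M$. In the second case we may take $M=1$ if $|H|$ is odd.
\end{lemma}

\begin{proof}
Keep the notation of the last two proofs. We have $|V|=|F|^{en}$ with $e$ and $n$ bounded, so we may assume that $|F|$ exceeds any given function of $m$. By \eqref{sizeZ}, $|X|\leqslant c|F|^{1/2}$.

Suppose that $e\geqslant2$ or that $|H|$ is odd. At most $c|W|/|F|$ nonzero vectors of $W$ are fixed by a nontrivial element of $C$. The number fixed by an element outside $C$ is at most $|X||W|^{1/2}$, and at most $|X||W|^{1/3}$ if $|H|$ is odd. In either case this is at most $c|W||F|^{-1/6}$. So at least half of the vectors lie in regular $X$-orbits, and there are at least $n$ such orbits. In the remaining case $e=1$. Then $X\leqslant\GammaL_1(F)$ is metabelian, and it has at least $n$ orbits of nonzero vectors.

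Choose nonzero $w_1,\ldots,w_n\in W$ in distinct $X$-orbits, regular ones in the first case. Choose $h_i\in H$ with $Wh_i=W_i$, and put $v=\sum_iw_ih_i$. Then $H_v$ fixes every $W_i$. In the first case $H_v=1$. In the second case, take for $M$ the kernel of the action on $\{W_1,\ldots,W_n\}$, which embeds in $X^n$.
\end{proof}

\section{The Fitting quotient}\label{fitting}

If $H$ is an irreducible linear group on $V$ with $\kappa(V,H)=1$, then $H$ is solvable by \cite{KC}, and its derived length is bounded by an absolute constant by Theorem \ref{affine}. Let $\ell\geqslant3$ be such a constant. By Clifford's theorem, the same bound holds for a normal subgroup $U$ of any irreducible linear group on $V$, provided that $\kappa(V,U)=1$. Indeed, $U$ is a subdirect product of the groups it induces on the irreducible $U$-submodules, and Lemma \ref{orbits}(3) applies to these.

\begin{proof}[Proof of Theorem \ref{main}]
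By Gasch\"utz' theorem \cite[A.10.6]{DH}, $\Fit(G)/\Phi(G)$ is the Fitting subgroup of $G/\Phi(G)$, it is a direct product of abelian minimal normal subgroups, and it is complemented. Hence
$$G/\Phi(G)\cong V^\vee\rtimes K,\qquad K\cong G/\Fit(G),\qquad V=\bigoplus_iV_i,$$
where the $V_i$ are irreducible $K$-modules over prime fields. The group $\Rad(K)$ acts faithfully on $V$, because the Fitting subgroup of the solvable group $\Rad(G)/\Phi(G)$ contains its centralizer. Let $H=K/C_K(V)$ and $D_i=C_H(V_i)$. Then $\kappa(V,H)\leqslant m$ and $\kappa(V_i,H/D_i)\leqslant m$.

We claim that $H$ has a normal subgroup of bounded index and derived length at most $\ell$, which is abelian if $|G|$ is odd. Call $i$ \emph{large} if the second alternative of Lemma \ref{large} holds for $V_i$, with a vector $v_i$ and a normal subgroup $M_i/D_i$ of $H/D_i$. Call $i$ \emph{small} otherwise.

Let $v$ be the sum of the $v_i$ and $M$ the intersection of the $M_i$, both taken over the large $i$. Then $H_v\leqslant M$. By Lemma \ref{orbits}(1), every $\psi\in\Irr(H/M)$ has $\psi(1)=[\psi_{H_v},1]\leqslant m$. So $H/M$ has an abelian normal subgroup $U_1/M$ of bounded index. On each large $V_i$, the group $U_1$ induces a group of derived length at most $3$, and an abelian group if $|G|$ is odd.

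For small $i$, the index $|H:D_i|$ is bounded. For $U\unlhd H$, write $U^{[i]}=UD_i/D_i$. Let $I(U)$ be the set of small $i$ for which $U^{[i]}$ is not solvable of derived length at most $\ell$. If $|G|$ is odd, let $I(U)$ instead be the set of small $i$ with $U^{[i]}\neq1$.

In both cases $\kappa(V_i,U^{[i]})\geqslant2$ for $i\in I(U)$. In the first case this follows from the choice of $\ell$. In the second, take distinct $x,y$ in the same $U$-orbit on $V_i$. A group of odd order cannot map $(x,y)$ to $(y,x)$, so Lemma \ref{orbits}(2) applies.

If $J\subseteq I(U)$ is $U$-independent, then $V^\vee\rtimes U$ maps onto $\prod_{i\in J}(V_i^\vee\rtimes U^{[i]})$. Therefore $2^{|J|}\leqslant m|H:U|$. By Lemma \ref{independent}, there is $U_2\unlhd H$ of bounded index with $I(U_2)=\emptyset$. Since $H$ is faithful on $V$, the subgroup $U_1\cap U_2$ proves the claim.

If $|G|$ is odd, then $K=\Rad(K)$ by the Feit--Thompson theorem. So $K=H$ and we are done. In general, let $B$ be the preimage of $U_1\cap U_2$ in $K$. By Theorem \ref{semisimple}, $K/\Rad(K)$ has a normal subgroup $T/\Rad(K)$ of bounded index which is a direct product of boundedly many simple groups $\PSL_2(q)$. Put
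$$K_0=B\cap T,\qquad D=K_0\cap\Rad(K),\qquad L=C_{K_0}(V).$$
Then $K_0$ is a normal subgroup of bounded index in $K$, and $D\cap L=1$. The quotient $K_0/L$ is solvable of derived length at most $\ell$. The quotient $K_0/D$ is isomorphic to a normal subgroup of $T/\Rad(K)$, so it is the product of some of the simple factors. Thus $K_0/DL$ is both solvable and perfect, and $K_0=D\times L$. Since $D\cong K_0/L$ and $L\cong K_0/D$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{height}]
The subgroup $D$ of Theorem \ref{main} has bounded index in $\Rad(G)/\Fit(G)$, and $t$ is bounded. This gives (1). For (2), take the preimage of $D$ in $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
The irreducible characters of $\PGL_2(q)$ have degree at most $q+1$, and absolute value at most $2$ on every nontrivial element. For $q\geqslant4$ this gives
$$\kappa(\PGL_2(q))\leqslant\frac{(q+1)^3}{q^3-q}+8<11.$$
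So $\kappa(\PSL_2(q))\leqslant20$ by Lemma \ref{basic}(3). The character table of $S_4$ shows that $\kappa(S_4)=1$, and so $\kappa(S_4^n)=1$ by Lemma \ref{basic}(2).

Finally, the nonlinear irreducible characters $\chi_O$ of $\mathbb F_{q^2}\rtimes T$ correspond to the sets $O$ of elements of a given nonzero norm over $\mathbb F_q$. A multiplicity involving a linear character is at most $1$. The multiplicity $[\chi_{O_1}\chi_{O_2},\chi_{O_3}]$ is the number of $x\in O_1$ with $z-x\in O_2$, for a fixed $z\in O_3$. These conditions determine the norm and the trace of $xz^q$, so there are at most two such $x$.
\end{proof}

\end{document}
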